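# Stochastic Inflation and the $\mathscr P(\varphi)_2$ Model on de Sitter Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1986 Starobinsky proposed that a light, self-interacting quantum field on de Sitter space behaves at late times like the solution of a classical Langevin equation. We prove this proposal in two space-time dimensions, without cut-offs and without perturbation theory. In particular,

*i.)* we show that, for a polynomial potential $P(\varepsilon\varphi)$, the field $\varepsilon\varphi$ converges on the time scale $\varepsilon^{-2}$ to the diffusion $dy=-P'(y)\,ds+(2\pi)^{-1/2}dw$. The convergence holds for products of observables in any order, both in the vacuum and for every initial vector in Fock space. For several observers the limit is a branching family of diffusions;

*ii.)* we show that the eigenvalues of the Fokker–Planck operator give the asymptotic masses in the Källén–Lehmann representation, and that the two-point function of Starobinsky and Yokoyama is correct uniformly in the space-time separation.

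In summary, the classical, Markovian description of the late-time field follows from locality and from the invariance of the interacting vacuum.

## List of Symbols

| Symbol | Meaning | Section |
|---|---|---|
| $I_\pm,\ m_t,\ \chi$ | half-circles, boost flow, its linearising coordinate | 1.1 |
| $\Phi(z),\ W(z),\ \mathcal R(I_\pm)$ | time-zero fields, Weyl operators, wedge algebras | 1.2 |
| $L,\ \Omega_\varepsilon$ | interacting boost generator and vacuum | 1.2, 1.3 |
| $Y_\theta(s),\ B_\theta(s)$ | rescaled interacting and free massless fields | 1.3, 2.1 |
| $S_t,\ z_{t,\theta},\ \tilde z_t$ | massless flow and evolved test data | 2.1 |
| $\mathsf b_j,\ \mathsf y_j$ | driving noise and Langevin process | 3.3, 6.1 |

## Preface

The free massless scalar field has no de Sitter invariant vacuum [Al], and its variance grows linearly in proper time. If a self-interaction is added, the terms of the perturbation series grow with time as well. The series therefore fails in the regime that matters for inflationary cosmology.

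Starobinsky [St] suggested replacing the field, averaged over a region of horizon size, by a classical variable which rolls down the potential and is driven by white noise. Starobinsky and Yokoyama [SY] deduced an equilibrium distribution, decay rates and a branching rule for spatial correlations. This scheme, known as *stochastic inflation*, is a standard tool of cosmology. The problem addressed here is to prove that it is a limit of the quantum field theory.

There is strong evidence that it is. Tsamis and Woodard [TW] obtained the Langevin equation by truncating the Yang–Feldman equation, and argued that this preserves the leading logarithms in each order. Rajaraman [Ra] and Beneke and Moch [BM] recovered the equilibrium distribution from the zero mode on the Euclidean sphere. Systematic expansions, which also yield corrections, were developed by Gorbenko and Senatore [GS], Mirbabayi [Mi] and Cohen and Green [CG]. These works treat four dimensions, but they do not bound the remainders in a non-perturbatively defined theory. On the mathematical side, Hollands [Ho] analysed the massless theory to all orders. His bounds grow polynomially in time and leave the late-time behaviour open. We know of no previous proof of Starobinsky's proposal for an interacting field, in any dimension.

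Such a proof requires that the interacting field exists. In two dimensions it was constructed by Figari, Høegh-Krohn and Nappi [FHN]. Barata, Jäkel and Mund [BJM] showed that it lives in the free Fock space and has the same wedge algebras over the time-zero circle as the free field. The interaction is encoded in one invariant vector, given by an integral over the hemisphere. They keep the mass and the coupling fixed, and do not consider the stochastic limit. We use their idea to prove (Theorem 6.1) that
$$
\langle\Psi,\,f_1(Y(s_1))\cdots f_n(Y(s_n))\,\Psi\rangle\longrightarrow\mathbb E\,f_1(\mathsf y(s_1))\cdots f_n(\mathsf y(s_n)).
$$
Here $Y$ is the rescaled quantum field, $\mathsf y$ is the Langevin process, and the times are in any order.

As in [TW], we start from the Yang–Feldman equation. Invariance of the vacuum reduces its error terms, at all times, to one Euclidean estimate. The main difficulty is that the resulting equation relates non-commuting operators. We overcome it by showing that the noise has a commutative copy in the *opposite* wedge. The classical solution driven by this copy commutes with the quantum field, so the two can be compared by Gronwall's inequality. This step borrows from the usual proof of pathwise uniqueness and from Connes' use of joint distributions for an algebra and its commutant [Co]. Several observers are handled by a variant of Cook's method.

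# Part 1. De Sitter Space

## 1. The Model

This chapter fixes the notation and states the results of [BJM] which we use.

### 1.1. Geometry

Let $dS=\{x\in\mathbb R^{1+2}\mid x_0^2-x_1^2-x_2^2=-1\}$. The time-zero circle $S^1$ consists of the points $(0,\sin\theta,\cos\theta)$, and $|\theta-\theta'|$ denotes distance on it. The half-circles $I_\pm=\{\pm\cos\theta>0\}$ are the bases of two opposite wedges.

We write $R(\theta)$ for the rotation which shifts the angle by $\theta$, and $\Lambda(t)$ for the boost in the $(x_0,x_2)$-plane. The curve $t\mapsto R(\theta)\Lambda(t)(0,0,1)$ is the world line of a freely falling observer.

Let $m_t$ be the flow of the vector field $\cos\theta\,\partial_\theta$, on $S^1$ or on $\mathbb R$. On each of $I_\pm$ we use the coordinate $\chi=\operatorname{artanh}\sin\theta$. Then
$$
m_t\colon\chi\mapsto\chi+t,\qquad|\cos\theta|=1/\cosh\chi .
$$

### 1.2. The interacting representation

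Let $\gamma$ be the centred Gaussian measure with covariance $(1-\Delta_{S^2})^{-1}$ on the sphere. Colons always denote Wick ordering with respect to $\gamma$. The restriction of the field to the equator $S^1$ has covariance $(2\omega)^{-1}$, where the Fourier multiplier $\omega$ satisfies $\omega(k)\omega(k+1)=k(k+1)+1$. The $L^2$-space $\mathcal H$ of this restriction is the Fock space of the field of mass one.

For real *data* $z=(a,b)\in C^\infty(S^1)^2$, set $\Phi(z)=\varphi(a)+\pi(b)$ and $W(z)=e^{i\Phi(z)}$. With $\sigma(z_1,z_2)=\int(a_1b_2-a_2b_1)\,d\theta$, we have
$$
W(z_1)W(z_2)=e^{-\frac i2\sigma(z_1,z_2)}W(z_1+z_2),\qquad W(z_1)^*\Phi(z_2)W(z_1)=\Phi(z_2)+\sigma(z_1,z_2).\tag{1.1}
$$
In particular $W(z)^*\varphi W(z)=\varphi-b$. The von Neumann algebras $\mathcal R(I_\pm)$, generated by data supported in $I_\pm$, commute with each other.

The one-particle vector of $z$ is $a+i\omega b$, and the free boosts are generated by $L_\circ=d\Gamma(\omega\cos)$ [BJM, Sects. 4.6, 7.2]. The relation for $\omega$ gives $\omega\cos\omega=-\partial\cos\partial+\cos$. Hence the free boosts act on data with generator
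$$
z\mapsto\mathcal Az-(\cos\cdot b,\,0),\qquad\text{where }\ \mathcal A(a,b)=\big((\cos\cdot b')',\ \cos\cdot a\big).\tag{1.2}
$$

**Theorem 1.1** (Barata, Jäkel and Mund [BJM, Chs. 8, 9]). *Let $\mathscr P$ be a real polynomial, bounded from below, and let $S_+$ be the upper hemisphere.*

*i.) The functions $V_{\mathscr P}(\varphi)=\int_{S^1}\cos\theta\,{:}\mathscr P(\varphi(\theta)){:}\,d\theta$ and $\exp(-\int_{S_+}{:}\mathscr P(\varphi){:})$ lie in $L^n(\gamma)$ for all $n<\infty$.*

*ii.) The operator $L_\circ+V_{\mathscr P}$ is essentially self-adjoint on the intersection of the two domains. Its closure $L$ and the free rotations generate a unitary representation $U$ of $SO_0(1,2)$ on $\mathcal H$, with $U(\Lambda(t))=e^{itL}$.*

*iii.) The normalised conditional expectation $\Omega$ of $\exp(-\int_{S_+}{:}\mathscr P(\varphi){:})$, given the time-zero field, is invariant under $U$.*

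*iv.) The automorphisms $\alpha_t=\operatorname{Ad}e^{itL}$ leave $\mathcal R(I_+)$ invariant.*

### 1.3. The scaling

Fix a real polynomial $P$ of degree $2d\ge4$ with positive leading coefficient. No convexity is assumed. We apply Theorem 1.1 to
$$
\mathscr P(\xi)=P(\varepsilon\xi)-\tfrac12\xi^2 .
$$
The second term cancels the reference mass, so the total potential is ${:}P(\varepsilon\varphi){:}$. The massless $\lambda\varphi^4$ model is the case $P(y)=y^4$, $\varepsilon=\lambda^{1/4}$. We denote the vacuum by $\Omega_\varepsilon$ and set
$$
V(\varphi)=\int_{S^1}\cos\theta\,{:}P(\varepsilon\varphi(\theta)){:}\,d\theta,\qquad\rho(y)=\frac{e^{-4\pi P(y)}}{\int e^{-4\pi P}} .
$$

Fix a real $h\in C_0^\infty(I_+)$ with $\int h=1$, supported in $|\chi|\le r_0$. The observables of interest are
$$
Y_\theta(s)=U(g)\,\varepsilon\varphi(h)\,U(g)^{-1},\qquad g=R(\theta)\Lambda(s/\varepsilon^2),\quad s\ge0 .
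$$
Thus $Y_\theta(s)$ is the rescaled field, averaged over a region of horizon size around the observer $\theta$ at proper time $s/\varepsilon^2$. We drop the index if $\theta=0$.

Unless stated otherwise, $s$ lies in a fixed interval $[0,T]$ and $\varepsilon$ is small. Constants $C$ do not depend on $\varepsilon$, on the times or on the angles.

# Part 2. The Free Massless Field

## 2. Classical Field Theory

The noise will be the free massless field with the same Cauchy data as the interacting field. Here we study its covariance and its localisation.

### 2.1. The massless flow

Let $S_t=e^{t\mathcal A}$. If $A$ is a primitive of $a$ on $\mathbb R$, differentiation shows that
$$
S_t(a,b)=\tfrac12\Big(\big[(b+A)\circ m_t-(b-A)\circ m_{-t}\big]',\ \ (b+A)\circ m_t+(b-A)\circ m_{-t}\Big).\tag{2.1}
$$
So the currents $j_\pm=a\pm b'$ evolve into $(j_\pm\circ m_{\pm t})\,m_{\pm t}'$. For *chiral* data $(\pm g',g)$, the profile $g$ evolves into $g\circ m_{\pm t}$.

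Put $z_t=S_t(h,0)$ and let $z_{t,\theta}$ be its translate by $\theta$. We define
$$
B_\theta(s)=\varepsilon\,\Phi(z_{s/\varepsilon^2,\theta}).
$$
We also need the mirror images $\tilde h(\theta)=h(\pi-\theta)$ and $\tilde z_t=S_t(\tilde h,0)$. The data $z_t$ are supported in $I_+$, and the data $\tilde z_t$ in $I_-$.

### 2.2. The covariance

For $z=(a,b)$, let $q(z)=\int a$ and let $\bar b$ be the mean of $b$. Define
$$
\|z\|^2=-\frac1{4\pi}\sum_\pm\iint j_\pm(\vartheta)j_\pm(\vartheta')\log\Big|2\sin\frac{\vartheta-\vartheta'}2\Big|\,d\vartheta\,d\vartheta' ,
$$
and denote the associated bilinear form by $(\cdot,\cdot)$. We shall also use
$$
|z|_\varepsilon=\|z\|+|\bar b|+\varepsilon^{-1}|q(z)|,\qquad[z]=\|a\|_1+\|b\|_\infty .
$$
Clearly $|\sigma(z_1,z_2)|\le[z_1][z_2]$. By Fourier expansion, $|\sigma(z_1,z_2)|\le C|z_1|_\varepsilon|z_2|_\varepsilon$.

**Definition 2.1.** Let $t\ge0$ and $\kappa\ge1$. The data $z$ form a *$(t,\theta)$-packet with constant $\kappa$* if $\int j_\pm=1$, $|j_\pm|\le\kappa e^t$, $|b|\le\kappa$, and $j_\pm$ is supported within distance $\kappa e^{-t}$ of $\theta\mp\pi/2$.

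We have $m_{\pm t}'\le e^t$, and points with $\mp\chi\ge t-r_0$ lie within $2e^{r_0-t}$ of $\mp\pi/2$. Hence, for a fixed $\kappa\ge2e^{r_0}$, each $z_{t,\theta}$ is a $(t,\theta)$-packet. Note that $\tilde z_t$ is a $(t,0)$-packet as well, although it is supported in the opposite half-circle.

**Lemma 2.2.** *If $z$ is a $(t,\theta)$-packet and $z^*$ is a $(t^*,\theta^*)$-packet, both with constant $\kappa$, then*
$$
(z,z^*)=\frac1{2\pi}\min\Big\{t,\ t^*,\ \log\frac1{|\theta-\theta^*|}\Big\}+O(1),
$$
*with an error bounded in terms of $\kappa$.*

*Proof.* Let $t\le t^*$ and $\delta=\max\{e^{-t},|\theta-\theta^*|\}$. The currents have integral one and $L^1$-norm at most $2\kappa^2$. It therefore suffices to bound
$$
\iint|j_\pm(\vartheta)|\,|j^*_\pm(\vartheta')|\,\Big|\log\frac{|\vartheta-\vartheta'|}\delta\Big|\,d\vartheta\,d\vartheta' .
$$
On the supports, $|\vartheta-\vartheta'|\le(2\kappa+1)\delta$. If $|\theta-\theta^*|\ge4\kappa e^{-t}$, then also $|\vartheta-\vartheta'|\ge\delta/2$. Otherwise $|j_\pm|\le4\kappa^2/\delta$, and the bound follows from the local integrability of the logarithm. ∎

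In particular, a $(t,\theta)$-packet $z$ and a $(t^*,\theta)$-packet $z^*$ satisfy
$$
|z-z^*|_\varepsilon\le C(1+|t-t^*|)^{1/2},\qquad|\varepsilon z|_\varepsilon\le C\quad\text{if }t\le T/\varepsilon^2 .\tag{2.2}
$$

### 2.3. Localisation

The first lemma provides the commutative copy of the noise.

**Lemma 2.3.** *There is a finite-dimensional space of data supported in $I_-$ on which $\sigma$ vanishes, and a curve $\zeta_t$, $0\le t\le T/\varepsilon^2$, in this space, such that*
$$
|\zeta_t-z_t|_\varepsilon\le C\varepsilon^{-2/3},\qquad|\zeta_t-\zeta_{t'}|_\varepsilon\le C|t-t'|^{1/2}.
$$

*Proof.* Let $\ell=\varepsilon^{-4/3}$ and $t_n=n\ell$. Only $n\le C\ell^{1/2}$ is needed. Set
$$
\zeta_0=\tilde z_0,\qquad\zeta_{t_n}-\zeta_{t_{n-1}}=\tilde z_{t_n}-\tilde z_{t_{n-1}+3r_0},
$$
and interpolate linearly. By (2.1), the $n$-th increment is supported in the part of $I_-$ where $t_{n-1}+2r_0\le|\chi|\le t_n+r_0$. These sets are disjoint from each other and from the support of $\zeta_0$. So $\sigma$ vanishes on the span of the curve.

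By (2.2), each omitted interval of length $3r_0$ contributes $O(1)$. Thus, for $k<n$,
$$
\big|\zeta_{t_n}-\zeta_{t_k}-(\tilde z_{t_n}-\tilde z_{t_k})\big|_\varepsilon\le C(n-k)\le C\ell^{1/2}.
$$
Together with (2.2), this gives both bounds at the nodes $t_n$. Each increment has size at most $C\ell^{1/2}$, so the bounds persist under linear interpolation. ∎

The second lemma describes the noise of any observer from the point of view of the observer $\theta=0$.

**Lemma 2.4.** *For $0\le t\le T/\varepsilon^2$ and $\theta\in S^1$, there is a decomposition $z_{t,\theta}=z^{\rm in}+z^{\rm out}+z^\circ$ such that*

*i.) each summand $u$ satisfies $[u]\le C$ and $|\varepsilon u|_\varepsilon\le C$, and moreover $|z^\circ|_\varepsilon\le C$;*

*ii.) $z^{\rm in}$ is supported in $I_+$, and $z^{\rm out}$ in $I_-$;*

*iii.) the data $S_rz^{\rm in}=(a_r,b_r)$ are supported in $I_+$, and*
$$
\sup_r\|b_r\|_\infty\le C,\qquad\int_{\mathbb R}\|\cos\cdot b_r\|_\infty\,dr\le C .
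$$

*Proof.* Let $\theta^*\in\{0,\pi\}$ be a point nearest to $\theta$. Put $\delta=|\theta-\theta^*|$ and $\tau=\min\{t,\log(2\kappa/\delta)\}\ge0$. Then $z_{\tau,\theta}$ is a $(\tau,\theta^*)$-packet with constant $3\kappa$.

Let $z^*=\tilde z_\tau$ if $\theta^*=0$, and $z^*=z_{\tau,\pi}$ if $\theta^*=\pi$. This is a $(\tau,\theta^*)$-packet supported in $I_-$. By (2.2), $z^\circ=z_{\tau,\theta}-z^*$ satisfies $|z^\circ|_\varepsilon\le C$. If $\tau=t$, take $z^{\rm in}=0$ and $z^{\rm out}=z^*$.

If $\tau<t$, let $H$ be a primitive of $h$. By (2.1),
$$
z_{t,\theta}-z_{\tau,\theta}=(g_+',g_+)+(-g_-',g_-),\qquad g_\pm=\pm\tfrac12\big(H\circ m_{\pm t}-H\circ m_{\pm\tau}\big)(\,\cdot-\theta).
$$
The profile $g_\pm$ is supported in the arc of radius $\kappa e^{-\tau}=\delta/2$ around $\theta\mp\pi/2$. The two centres are antipodal and lie at distance $\delta$ from $\partial I_+$. So one arc lies in $I_+$ and the other in $I_-$. Let $z^{\rm in}$ be the chiral piece in $I_+$, and let $z^{\rm out}$ be the sum of $z^*$ and the other piece. The two pieces are orthogonal for $(\cdot,\cdot)$, so (2.2) gives *i.)*.

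On the arc in $I_+$ we have $\cos\ge\delta/\pi$, so its length in the coordinate $\chi$ is at most $\pi$. Under $S_r$ the bounded profile moves with unit speed in $\chi$. Since $\cos=1/\cosh\chi$, this proves *iii.)*. ∎

## 3. The Noise

### 3.1. The massless representation

Let $X$ be the massless Gaussian free field on $S^2$, normalised to have mean zero on the equator, and let $\mathbb P_X$ be its law. Its restriction $x$ to the equator has the Gaussian law $\nu$ with covariance $(2|D|)^{-1}$ on the non-constant modes, where $D=-i\partial_\theta$. Expansion in spherical harmonics shows that, for $\varphi=c+X$,
$$
d\gamma\ \propto\ \exp\Big(-\tfrac12\int_{S^2}{:}\varphi^2{:}\Big)\,dc\,d\mathbb P_X .\tag{3.1}
$$
So the time-zero marginal of $\gamma$ is equivalent to $dc\otimes\nu$. Multiplying by the square root of the density, we identify
$$
\mathcal H=L^2(\mathbb R,dc)\otimes L^2(\nu),\qquad\Phi(z)=q(z)\,c+\bar b\,p+\Phi_F(z),\qquad p=-i\partial_c .\tag{3.2}
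$$
Here $L^2(\nu)$ is a Fock space with vacuum $1$ and number operator $N$. The Fock field $\Phi_F(z)$ has as one-particle vector the non-constant part of $a+i|D|b$, whose norm is $\|z\|$.

### 3.2. Tame vectors

**Definition 3.1.** A family $\Psi_\varepsilon\in\mathcal H$ is *tame* if $\|\Phi(z)^n\Psi_\varepsilon\|\le C_n|z|_\varepsilon^n$ for all $n\ge0$ and all data $z$.

By (3.2), a sufficient condition is
$$
\sup_\varepsilon\|(\varepsilon c)^kp^l(N+1)^n\Psi_\varepsilon\|<\infty\qquad\text{for all }k,l,n .\tag{3.3}
$$
Let $u,v$ be data, possibly depending on $\varepsilon$, with $|u|_\varepsilon,|v|_\varepsilon\le C$. By (1.1), $W(u)$ maps tame families to tame families, and
$$
\|(W(u)-W(v))\Psi_\varepsilon\|\le C|u-v|_\varepsilon\qquad\text{if }\Psi_\varepsilon\text{ is tame}.\tag{3.4}
$$

### 3.3. Branching Brownian motions

Consider finitely many observers $\theta_j$. Their positions may depend on $\varepsilon$, and we assume that the *branching times*
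$$
\tau_{ij}=\lim_{\varepsilon\to0}\varepsilon^2\log\frac1{|\theta_i-\theta_j|}\in[0,\infty]\tag{3.5}
$$
exist. In rescaled units, $\tau_{ij}$ is the time at which the two observers lose causal contact.

Given a random variable $\eta$, let $\mathsf b_j(s)-\eta$ be centred continuous Gaussian processes, independent of $\eta$, with covariance
$$
\mathbb E\,(\mathsf b_i(s)-\eta)(\mathsf b_j(s')-\eta)=\frac1{2\pi}\min\{s,s',\tau_{ij}\}.\tag{3.6}
$$
By Lemma 2.2 this kernel is a limit of covariances, hence positive semi-definite.

An *exponential* is an expression $E=\exp\big(i\sum_k\lambda_k\mathsf b_{j_k}(s_k)\big)$ with finitely many real $\lambda_k$. We associate with it the unitary
$$
E^\varepsilon=W(u),\qquad u=\varepsilon\sum_k\lambda_k\,z_{s_k/\varepsilon^2,\,\theta_{j_k}} .\tag{3.7}
$$
A *trigonometric polynomial* $G$ is a finite formal linear combination of exponentials, and $G^\varepsilon$ is defined by linearity. Since $[u]=O(\varepsilon)$, relation (1.1) gives
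$$
\|G_1^\varepsilon G_2^\varepsilon-(G_1G_2)^\varepsilon\|=O(\varepsilon^2).\tag{3.8}
$$

**Lemma 3.2.** *We have $\langle\Psi_\varepsilon,G^\varepsilon\Psi_\varepsilon\rangle\to\mathbb E\,G$ in the following two cases:*

*i.) $\Psi_\varepsilon=(\varepsilon\rho(\varepsilon c))^{1/2}\otimes1$, and $\eta$ has density $\rho$;*

*ii.) $\Psi_\varepsilon=e^{-iy_0p/\varepsilon}\Psi$ for a fixed unit vector $\Psi$, and $\eta=y_0\in\mathbb R$.*

*Proof.* It suffices to treat (3.7). By (3.2), $W(u)=e^{i(\varepsilon\lambda c+\bar bp)}\otimes e^{i\Phi_F(u)}$, where $\lambda=\sum\lambda_k$ and $\bar b=O(\varepsilon)$.

In case *i.)* the first factor, written in the variable $y=\varepsilon c$, tends strongly to $e^{i\lambda y}$. In case *ii.)*, after conjugation with the translation, it tends strongly to $e^{i\lambda y_0}$.

By Lemma 2.2, $\|u\|^2$ tends to the variance $v$ of $\sum\lambda_k(\mathsf b_{j_k}(s_k)-\eta)$. The one-particle vector of $u$ tends weakly to zero, because its Fourier coefficients are $O(\varepsilon)$. Testing on coherent vectors shows that $e^{i\Phi_F(u)}\to e^{-v/2}$ weakly. ∎

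# Part 3. The Interacting Field

## 4. The Interacting Vacuum

We need bounds on $\Omega_\varepsilon$ which are uniform in $\varepsilon$. As in [Ra], we treat the zero mode exactly.

### 4.1. Euclidean estimates

Set
$$
Q_\varepsilon(y)=\int_{S_+}{:}P(y+\varepsilon X){:}\ =\ 2\pi P(y)+\sum_{k=1}^{2d}\frac{\varepsilon^k}{k!}P^{(k)}(y)\int_{S_+}{:}X^k{:}\tag{4.1}
$$
and $w_\varepsilon(y,x)=\mathbb E\,[e^{-Q_\varepsilon(y)}\mid x]$.

Under both $\gamma$ and $\mathbb P_X$, the fields on the two hemispheres are conditionally independent given the equator, and their laws are related by reflection. So $\Omega_\varepsilon^2$ is the density of the time-zero marginal of the interacting measure on the sphere. By (3.1), this means that in the representation (3.2)
$$
\Omega_\varepsilon(c,x)=(\varepsilon/Z_\varepsilon)^{1/2}\,w_\varepsilon(\varepsilon c,x),\qquad Z_\varepsilon=\int\|w_\varepsilon(y,\cdot)\|_{L^2(\nu)}^2\,dy .
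$$

**Lemma 4.1.** *Let $n<\infty$. The function $w_\varepsilon(y,\cdot)$ and each of its mixed derivatives (ordinary in $y$, Malliavin in $x$) is bounded in $L^n(\nu)$ by $Ce^{-|y|/2}$. Moreover,*
$$
\big\|\varepsilon^{-1/2}\Omega_\varepsilon(y/\varepsilon,\cdot)-\rho(y)^{1/2}\big\|_{L^n(\nu)}\le C\varepsilon\,e^{-|y|/2}.\tag{4.2}
$$

*Proof.* We follow Nelson's argument [Si, Ch. V] and keep track of $y$. For $M\ge2$ let $X_M=e^{\Delta/M^2}X$ and
$$
R_M=\sum_{k=1}^{2d}\Big|\int_{S_+}({:}X^k{:}-{:}X_M^k{:})\Big| .
$$
The covariance has a logarithmic singularity. So the Wick constants are $O(\log M)$, and $\|R_M\|_{L^2}\le CM^{-2\delta}$ for some $\delta>0$ (cf. [BJM, Sect. 8.1]). By hypercontractivity,
$$
\mathbb P_X(R_M>M^{-\delta})\le C\exp(-M^{\delta/d}/C).
$$

By Young's inequality, ${:}P(y+\varepsilon X_M){:}\ \ge|y+\varepsilon X_M|-C(\log M)^d$. Put
$$
\widetilde Q=Q_\varepsilon(y)-2\pi|y|+\Big|\int_{S_+}X\Big| .
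$$
If $M^\delta\ge(2+|y|)^{2d}$, then $\widetilde Q\ge-C(\log M)^d$ on the event $R_M\le M^{-\delta}$. Summing over such integers $M$ gives
$$
\mathbb E\,e^{-n\widetilde Q}\le C_n\exp\big(C_n\log^d(2+|y|)\big).
$$
Since $\int_{S_+}X$ is Gaussian, Hölder's inequality yields $\|e^{-Q_\varepsilon(y)}\|_{L^n}\le C_ne^{-|y|}$.

By (4.1), all derivatives of $Q_\varepsilon(y)$ are bounded in every $L^n$ by a polynomial in $y$. The same holds for $\varepsilon^{-1}(Q_\varepsilon(y)-2\pi P(y))$. The chain rule now gives the asserted bounds for the derivatives of $e^{-Q_\varepsilon(y)}$. The inequality $|e^{-a}-e^{-b}|\le|a-b|(e^{-a}+e^{-b})$ gives
$$
\|e^{-Q_\varepsilon(y)}-e^{-2\pi P(y)}\|_{L^n}\le C\varepsilon e^{-|y|/2}.
$$
Conditioning on $x$ does not increase these norms. In particular $Z_\varepsilon=\int e^{-4\pi P}+O(\varepsilon)$, and (4.2) follows. ∎

By (4.2), Lemma 3.2 *i.)* also holds for $\Psi_\varepsilon=\Omega_\varepsilon$.

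**Corollary 4.2.** *For every polynomial $F$ and all $g\in L^\infty(S^1)$,*
$$
\|F(Y(0))\Omega_\varepsilon\|\le C_F,\qquad\Big\|\int g\,{:}F(\varepsilon\varphi){:}\;\Omega_\varepsilon-\Big(\int g\Big)F(Y(0))\,\Omega_\varepsilon\Big\|\le C_F\,\varepsilon\|g\|_\infty .
$$

*Proof.* Expand both operators around $y=\varepsilon c$. The terms of order zero agree. Each other term carries a factor $\varepsilon$, a polynomial in $y$, and either $\int g\,{:}x^k{:}$ or $(\int g)\,x(h)^k$. The last two are bounded in $L^4(\nu)$ by $C\|g\|_\infty$, since all powers of the logarithm are integrable. Now apply Lemma 4.1. ∎

### 4.2. Initial states

A fixed initial state becomes orthogonal to $\Omega_\varepsilon$ as $\varepsilon\to0$. We show that it can nevertheless be prepared from the vacuum in the opposite wedge, at a cost of order $\varepsilon^{-1/2}$.

**Definition 4.3.** A tame family is *regular* if $\Psi_\varepsilon=A_\varepsilon\Omega_\varepsilon$ with $A_\varepsilon\in\mathcal R(I_-)$ and $\|A_\varepsilon\|\le C\varepsilon^{-1/2}$.

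**Proposition 4.4.** *The family $\Omega_\varepsilon$ is regular. For each $y_0\in\mathbb R$ and each $\Psi$ in a dense subspace of $\mathcal H$, there is a regular family $\Psi_\varepsilon$ with $\|\Psi_\varepsilon-e^{-iy_0p/\varepsilon}\Psi\|\to0$.*

*Proof.* Powers of $N$ are controlled by the $L^2$-norms of Malliavin derivatives [Nu, Ch. 1]. So Lemma 4.1 gives (3.3) for $\Omega_\varepsilon$.

Choose an open arc $J\subset I_-$ disjoint from the support of $\tilde h$. Let $\mathcal K$ be the real span of the data $(\pm g',g)$ with $g\in C_0^\infty(J)$. For $F\in C_0^\infty(\mathbb R)$, the function $\Psi_F=F(c+x(\tilde h))$ belongs to $\mathcal H$. For $z\in\mathcal K$ put
$$
A_\varepsilon=(\varepsilon\rho(y_0))^{-1/2}\,W(z)\,F\big(\varphi(\tilde h)-y_0/\varepsilon\big)\in\mathcal R(I_-).
$$
Since $q(z)=0$, the operator $W(z)$ commutes with $p$ and preserves tameness.

Gaussian tails give $\int\|F^{(k)}(c+x(\tilde h))\|_{L^4(\nu)}^2\,dc<\infty$ for every $k$. By the Leibniz rule and Lemma 4.1, $W(z)^*A_\varepsilon\Omega_\varepsilon$ satisfies (3.3). So $A_\varepsilon\Omega_\varepsilon$ is regular. By (4.2) and dominated convergence,
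$$
e^{iy_0p/\varepsilon}A_\varepsilon\Omega_\varepsilon\to W(z)\Psi_F .
$$

It remains to show that the vectors $W(z)\Psi_F$ are total. Replace the variable $c$ by $c'=c+x(\tilde h)=\varphi(\tilde h)$. This preserves the measure. Since $W(z)$ does not shift $c'$, our vectors become $F\otimes e^{i\Phi_F(z)}1$. By Araki's criterion (see [BJM, Sect. 4.9]), the vectors $e^{i\Phi_F(z)}1$, $z\in\mathcal K$, are total if the one-particle vectors of $\mathcal K$ have dense complex span.

The one-particle vector of $(\pm g',g)$ has Fourier coefficients $i(|k|\pm k)\hat g(k)$. If a vector is orthogonal to all of these, then its positive and negative frequency parts both vanish on $J$. Each part is the boundary value of a holomorphic or anti-holomorphic function on the disc, so it vanishes identically. ∎

## 5. The Equations of Motion

We now compare the interacting dynamics with the massless flow. The key point is that the error terms always act on $\Omega_\varepsilon$.

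### 5.1. A Duhamel formula

**Proposition 5.1.** *Let $S_rz=(a_r,b_r)$. Then*
$$
e^{itL}W(z)\Omega_\varepsilon-W(S_tz)\Omega_\varepsilon=i\int_0^te^{irL}\,W(S_{t-r}z)\,\big[V(\varphi-b_{t-r})-V(\varphi)\big]\Omega_\varepsilon\,dr .\tag{5.1}
$$

*Proof.* Here $\varepsilon$ is fixed, $\Omega=\Omega_\varepsilon$, and we work in the massive representation. By Theorem 1.1 *i.)*, $\Omega$ lies in every $L^n$, $n<\infty$. It also lies in the domain of the massive number operator. Indeed, the exponential defining it is Malliavin smooth, and the conditional expectation commutes with that operator.

Hence $z\mapsto W(z)\Omega$ is differentiable in the one-particle norm. By (1.1), its derivative in the direction $u$ is
$$
dW_z[u]\,\Omega=iW(z)\big(\Phi(u)+\tfrac12\sigma(z,u)\big)\Omega .
$$

The finite particle vectors over the domain of $\omega\cos$ form a core for $L_\circ$ and lie in the domain of $V_{\mathscr P}$. Testing $L\Omega=0$ against them shows that $\Omega$ lies in the domain of $L_\circ$, with $L_\circ\Omega=-V_{\mathscr P}\Omega$.

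We may therefore differentiate $e^{itL_\circ}W(z)\Omega=\big(e^{itL_\circ}W(z)e^{-itL_\circ}\big)e^{itL_\circ}\Omega$ at $t=0$. This shows that $W(z)\Omega$ lies in the domain of $L_\circ$. By (1.1) and Hölder's inequality, it lies in the domain of $V_{\mathscr P}$ too. Using (1.2), we find
$$
iLW(z)\Omega=dW_z\big[\mathcal Az-(\cos\cdot b,0)\big]\Omega+iW(z)\big[V_{\mathscr P}(\varphi-b)-V_{\mathscr P}(\varphi)\big]\Omega .
$$
The term $-\frac12\xi^2$ in $\mathscr P$ contributes $\varphi(\cos\cdot b)-\frac12\int\cos\cdot b^2$ to the last bracket. This cancels the contribution of $-(\cos\cdot b,0)$ to the first. Thus
$$
iLW(z)\Omega=dW_z[\mathcal Az]\,\Omega+iW(z)\big[V(\varphi-b)-V(\varphi)\big]\Omega .
$$
It follows that the derivative of $r\mapsto e^{irL}W(S_{t-r}z)\Omega$ is $i$ times the integrand of (5.1), which is continuous in $r$. ∎

### 5.2. The quantum Langevin equation

**Proposition 5.2.** *For $0\le s\le T$,*
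$$
\Big\|\,Y(s)\Omega_\varepsilon-B(s)\Omega_\varepsilon+\int_0^sP'(Y(s'))\Omega_\varepsilon\,ds'\Big\|\le C\varepsilon .
$$

*Proof.* Apply (5.1) to $z=\lambda(h,0)$ and differentiate at $\lambda=0$. This is allowed because the bracket is a polynomial in $\lambda$ without constant term. With $t=s/\varepsilon^2$ and $z_r=(a_r,b_r)$, we obtain the Yang–Feldman equation
$$
Y(s)\Omega_\varepsilon=B(s)\Omega_\varepsilon-\varepsilon^2\int_0^te^{irL}\Big(\int\cos\cdot b_{t-r}\,{:}P'(\varepsilon\varphi){:}\Big)\Omega_\varepsilon\,dr .
$$

By (2.1), $b_r$ is uniformly bounded, is supported in $I_+$, and equals $\frac12$ for $|\chi|\le r-r_0$. Hence $\int\cos\cdot b_r=1+O(e^{-2r})$. By Corollary 4.2, the integrand differs from $e^{irL}P'(Y(0))\Omega_\varepsilon$ by at most $C(\varepsilon+e^{-2(t-r)})$ in norm. Since $\Omega_\varepsilon$ is invariant, the latter vector equals $P'(Y(\varepsilon^2r))\Omega_\varepsilon$. Integrating the error over $r$ proves the claim. ∎

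### 5.3. Waves crossing the wedge

The noise of other observers crosses the wedge over $I_+$. The next result shows that it does not disturb the field there.

**Proposition 5.3.** *Let $u=\varepsilon\sum_k\lambda_kz_k^{\rm in}$, with finitely many fixed $\lambda_k$ and with $z_k^{\rm in}$ as in Lemma 2.4. For each $s$ there is a unitary $\widetilde W\in\mathcal R(I_+)$ such that, for every bounded Lipschitz function $f$,*
$$
\|(\widetilde W-W(u))\Omega_\varepsilon\|\le C\varepsilon^2,\qquad\|[\widetilde W,f(Y(s))]\|\le C_f\,\varepsilon^2 .
$$

*Proof.* Let $t=s/\varepsilon^2$ and $\widetilde W=\alpha_t(W(S_{-t}u))$. This unitary lies in $\mathcal R(I_+)$ by Theorem 1.1 *iv.)*. For $\|b\|_\infty\le1$, Taylor's formula and Corollary 4.2 give
$$
\|[V(\varphi-b)-V(\varphi)]\Omega_\varepsilon\|\le C\varepsilon\|\cos\cdot b\|_\infty .
$$
The first bound now follows from (5.1), with $z=S_{-t}u$, and Lemma 2.4 *iii.)*.

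Let $b$ be the second component of $S_{-t}u$. By (1.1), $\widetilde W^*Y(s)\widetilde W=Y(s)-\varepsilon\int hb$. Since $\|b\|_\infty=O(\varepsilon)$, the second bound follows. ∎

## 6. The Stochastic Limit

### 6.1. The main theorem

For $\mathsf b\in C[0,T]$, consider the equation
$$
\mathsf y(s)=\mathsf b(s)-\int_0^sP'(\mathsf y(s'))\,ds' .\tag{6.1}
$$
Choose $K\ge0$ with $P''\ge-K$. The difference $v=\mathsf y-\mathsf b$ satisfies $v\dot v\le Kv^2+|v||P'(\mathsf b)|$. So (6.1) has a unique solution $\mathsf y=\Theta(\mathsf b)$, the map $\Theta$ is continuous on $C[0,T]$, and
$$
\|\Theta(\mathsf b)\|_\infty\le C(1+\|\mathsf b\|_\infty)^{2d-1}.\tag{6.2}
$$

Let $\mathsf y_j=\Theta(\mathsf b_j)$, with $\mathsf b_j$ as in (3.6). Each $\mathsf y_j$ solves Starobinsky's equation
$$
d\mathsf y=-P'(\mathsf y)\,ds+(2\pi)^{-1/2}\,dw,\qquad\mathsf y(0)=\eta,
$$
with $w$ a standard Brownian motion. The processes $\mathsf y_i$ and $\mathsf y_j$ coincide up to time $\tau_{ij}$ and are driven by independent noises afterwards.

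**Theorem 6.1** (Stochastic inflation). *Let the observers satisfy (3.5), and assume one of the following:*

*(A) $\Psi_\varepsilon=\Omega_\varepsilon$, and $\eta$ has density $\rho\propto e^{-4\pi P}$;*

*(B) $\Psi_\varepsilon=e^{-iy_0\pi(1)/\varepsilon}\Psi$ for an arbitrary unit vector $\Psi\in\mathcal H$, and $\eta=y_0\in\mathbb R$.*

*For $k=1,\dots,n$, let $(O_k,\mathsf o_k)$ be one of the pairs $(Y_{\theta_j}(s),\mathsf y_j(s))$ or $(B_{\theta_j}(s),\mathsf b_j(s))$, where $j$ and $s\ge0$ depend on $k$ in any way. Let $f_k$ be a bounded Borel function which is almost surely continuous at $\mathsf o_k$. Then*
$$
\lim_{\varepsilon\to0}\big\langle\Psi_\varepsilon,\ f_1(O_1)\cdots f_n(O_n)\,\Psi_\varepsilon\big\rangle=\mathbb E\big[f_1(\mathsf o_1)\cdots f_n(\mathsf o_n)\big].
$$

Note that $\pi(1)=p$. So in case (B) the initial state is $\Psi$ with the field shifted by $y_0/\varepsilon$. For $y_0=0$ it does not depend on $\varepsilon$ at all. The proof occupies the next two sections. We write $\|\cdot\|_2$ for the $L^2$-norm of random variables.

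### 6.2. One observer

**Proposition 6.2.** *Consider the single observer $\theta=0$. Let $\Psi_\varepsilon$ be a regular family of unit vectors with $\langle\Psi_\varepsilon,G^\varepsilon\Psi_\varepsilon\rangle\to\mathbb E\,G$ for all trigonometric polynomials $G$ in $\mathsf b$. Then, for all such $G$ and all bounded Lipschitz functions $f$,*
$$
\lim_{\varepsilon\to0}\big\|\big(f(Y(s))-G^\varepsilon\big)\Psi_\varepsilon\big\|=\|f(\mathsf y(s))-G\|_2 .
$$

*Proof.* *(Part I: A classical solution in the opposite wedge.)* Let $\widehat B(s)=\varepsilon\Phi(\zeta_{s/\varepsilon^2})$, with $\zeta$ from Lemma 2.3. These operators are linear combinations of finitely many strongly commuting self-adjoint operators affiliated with $\mathcal R(I_-)$. In the state $\Psi_\varepsilon$ they therefore define a random continuous path.

By (3.4) and Lemma 2.3,
$$
\|(G(\widehat B)-G^\varepsilon)\Psi_\varepsilon\|\le C\varepsilon^{1/3}.\tag{6.3}
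$$
So the finite-dimensional distributions of $\widehat B$ converge to those of $\mathsf b$. By tameness and Lemma 2.3,
$$
\|\widehat B(0)^n\Psi_\varepsilon\|\le C_n,\qquad\|(\widehat B(s)-\widehat B(s'))^n\Psi_\varepsilon\|^2\le C_n|s-s'|^n .
$$
By Kolmogorov's criterion, $\widehat B$ converges to $\mathsf b$ in law on $C[0,T]$, and all moments of $\sup_s|\widehat B(s)|$ are bounded.

Define $\widehat Y=\Theta(\widehat B)$ by the functional calculus. The operators $\widehat Y(s)$ are self-adjoint and affiliated with $\mathcal R(I_-)$. By (6.2), all moments of $\sup_s|\widehat Y(s)|$ are bounded. The pair $(\widehat B,\widehat Y)$ converges in law to $(\mathsf b,\mathsf y)$.

*(Part II: Comparison with the quantum field.)* Set
$$
\xi(s)=(Y(s)-\widehat Y(s))\Psi_\varepsilon,\qquad F(s)=\big(P'(Y(s))-P'(\widehat Y(s))\big)\Psi_\varepsilon,\qquad I(s)=\int_0^sF(s')\,ds' .
$$
Write $\Psi_\varepsilon=A_\varepsilon\Omega_\varepsilon$. The operators $Y(s)$ and $B(s)$ are affiliated with $\mathcal R(I_+)$, so they commute with $A_\varepsilon$. Hence Proposition 5.2 holds on $\Psi_\varepsilon$, with error $C\varepsilon^{1/2}$. Also, $\|(B(s)-\widehat B(s))\Psi_\varepsilon\|\le C\varepsilon^{1/3}$ by tameness. Subtracting equation (6.1) for $\widehat Y$, we obtain
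$$
\xi(s)=e(s)-I(s),\qquad\|e(s)\|\le C\varepsilon^{1/3}.
$$

By Hölder's inequality, invariance of $\Omega_\varepsilon$ and Corollary 4.2,
$$
\|P'(Y(s))\Psi_\varepsilon\|\le\|A_\varepsilon P'(Y(s))^3\Omega_\varepsilon\|^{1/3}\le C\varepsilon^{-1/6}.
$$
So the continuous function $F$ satisfies $\|F(s)\|\le C\varepsilon^{-1/6}$.

By locality, $Y(s)$ and $\widehat Y(s)$ commute strongly. Let $\mu_s$ be their joint spectral measure in the state $\Psi_\varepsilon$. Then
$$
\langle\xi(s),F(s)\rangle=\int(y-\hat y)\big(P'(y)-P'(\hat y)\big)\,d\mu_s(y,\hat y)\ \ge\ -K\|\xi(s)\|^2 .
$$
Consequently,
$$
\frac d{ds}\|I\|^2=2\operatorname{Re}\langle e-\xi,F\rangle\le C\varepsilon^{1/6}+2K\|\xi\|^2\le C\varepsilon^{1/6}+4K\|I\|^2 .
$$
Gronwall's inequality yields
$$
\sup_{s\le T}\|(Y(s)-\widehat Y(s))\Psi_\varepsilon\|\le C\varepsilon^{1/12}.\tag{6.4}
$$

Using $\mu_s$ once more, we get $\|(f(Y(s))-f(\widehat Y(s)))\Psi_\varepsilon\|\to0$. By (6.3), the limit in question is that of $\|(f(\widehat Y(s))-G(\widehat B))\Psi_\varepsilon\|$. By Part I, this equals $\|f(\mathsf y(s))-G\|_2$. ∎

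### 6.3. Several observers

**Proposition 6.3.** *Assume (A) or (B). Let $E$ be an exponential in the noises of all observers, $G$ a trigonometric polynomial in $\mathsf b_j$ alone, and $f$ a bounded Lipschitz function. Then*
$$
\lim_{\varepsilon\to0}\big\|\big(f(Y_{\theta_j}(s))-G^\varepsilon\big)E^\varepsilon\Psi_\varepsilon\big\|=\|f(\mathsf y_j(s))-G\|_2 .
$$

*Proof.* We first make two reductions. Rotating, we may assume $\theta_j=0$. In case (B) it suffices to argue along subsequences on which $\theta_j$ converges, so the rotation only replaces $\Psi$ by another fixed vector, up to $o(1)$. Next, all operators involved are uniformly bounded. By Proposition 4.4 we may therefore assume that $\Psi_\varepsilon$ is a regular family of unit vectors for which the conclusion of Lemma 3.2 holds.

Write $E^\varepsilon=W(u)$ and split $u=u^{\rm in}+u^{\rm out}+u^\circ$ according to Lemma 2.4. Since $|u^\circ|_\varepsilon=O(\varepsilon)$, (3.4) shows that, up to a phase and an error $o(1)$,
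$$
E^\varepsilon\Psi_\varepsilon=W(u^{\rm in})\Psi_\varepsilon',\qquad\Psi_\varepsilon'=W(u^{\rm out})\Psi_\varepsilon .
$$
The family $\Psi'_\varepsilon=A'_\varepsilon\Omega_\varepsilon$ is regular. It satisfies the hypothesis of Proposition 6.2, because $[u^{\rm out}]=O(\varepsilon)$.

Let $\widetilde G^\varepsilon\in\mathcal R(I_-)$ be obtained from $G^\varepsilon$ by replacing each $z_t$ by $\tilde z_t$. By (2.2) and (3.4), $G^\varepsilon-\widetilde G^\varepsilon$ tends to zero on tame families, in particular on $\Psi'_\varepsilon$ and on $W(u^{\rm in})\Psi'_\varepsilon$. So it suffices to consider $M=f(Y(s))-\widetilde G^\varepsilon$.

Let $\widetilde W$ be given by Proposition 5.3 for $u^{\rm in}$. Both $\widetilde W$ and $W(u^{\rm in})$ commute with $A'_\varepsilon$ and with $\widetilde G^\varepsilon$. Hence
$$
\|(\widetilde W-W(u^{\rm in}))\Psi'_\varepsilon\|\le C\varepsilon^{3/2},\qquad\|[\widetilde W,M]\|\le C\varepsilon^2 .
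$$
It follows that $\|MW(u^{\rm in})\Psi'_\varepsilon\|=\|M\Psi'_\varepsilon\|+o(1)$. Now apply Proposition 6.2. ∎

*Proof of Theorem 6.1.* We may assume that the $f_k$ are real. Let $(O,\mathsf o)$ and $f$ be as in the theorem. We claim that for each $\delta>0$ there is a trigonometric polynomial $G$ such that, for all exponentials $E$,
$$
\|f(\mathsf o)-G\|_2<\delta,\qquad\limsup_{\varepsilon\to0}\|(f(O)-G^\varepsilon)E^\varepsilon\Psi_\varepsilon\|<\delta .\tag{6.5}
$$

First let $f$ be Lipschitz. If $O=Y_{\theta_j}(s)$, the claim follows from Proposition 6.3, since trigonometric polynomials in $\mathsf b_j$ are dense among the square-integrable functions of $\mathsf b_j$. If $O=B_{\theta_j}(s)$, take $G$ to be a function of $\mathsf o$ alone. By Lemma 3.2 and (3.8), the law of $O$ in the state $E^\varepsilon\Psi_\varepsilon$ converges to that of $\mathsf o$, and the claim follows. In both cases the choice $G=0$ gives $\|f(O)E^\varepsilon\Psi_\varepsilon\|\to\|f(\mathsf o)\|_2$.

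For general $f$, choose bounded Lipschitz functions $f_-\le f\le f_+$ with $\|(f_+-f_-)(\mathsf o)\|_2<\delta/2$. Then
$$
\|(f-f_-)(O)E^\varepsilon\Psi_\varepsilon\|\le\|(f_+-f_-)(O)E^\varepsilon\Psi_\varepsilon\|,
$$
and (6.5) follows from the Lipschitz case.

Say that a family of vectors $\Xi_\varepsilon$ *represents* a random variable $\mathsf x$ if, for each $\delta>0$, there is a trigonometric polynomial $G_1$ with
$$
\|\mathsf x-G_1\|_2<\delta,\qquad\limsup_{\varepsilon\to0}\|\Xi_\varepsilon-G_1^\varepsilon\Psi_\varepsilon\|<\delta .
$$
In this case $f(O)\Xi_\varepsilon$ represents $f(\mathsf o)\mathsf x$. Indeed, write $G_1=\sum c_kE_k$ and choose $G$ as in (6.5), with $\delta/(1+\sum|c_k|)$ in place of $\delta$. By (3.8), the polynomial $GG_1$ gives both approximations with error at most $(\|f\|_\infty+1)\delta$.

Since $\Psi_\varepsilon$ represents $1$, induction shows that $f_1(O_1)\cdots f_n(O_n)\Psi_\varepsilon$ represents $\prod_kf_k(\mathsf o_k)$. Taking the scalar product with $\Psi_\varepsilon$ and using Lemma 3.2 completes the proof. ∎

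**Remarks 6.4.**

*i.)* Since the order of the factors is arbitrary, commutators of bounded continuous functions of the fields $Y_{\theta_j}(s)$ tend to zero inside all correlation functions. This includes time-like separations and out-of-time-order products.

*ii.)* For $s>0$ the law of $\mathsf y(s)$ has a density, so indicator functions of intervals are admissible. Let $\Pi_J=1_{J_n}(Y(s_n))\cdots1_{J_1}(Y(s_1))$, with $0<s_1<\dots<s_n$. Then
$$
\langle\Pi_{J'}\Psi_\varepsilon,\Pi_J\Psi_\varepsilon\rangle\to\mathbb P\big(\mathsf y(s_k)\in J_k\cap J_k'\text{ for all }k\big).
$$
Thus distinct histories decohere, and repeated measurements have the statistics of the Langevin process. No external environment is needed.

*iii.)* In case (B) the limit does not depend on $\Psi$. By dominated convergence, the theorem extends to all initial density matrices.

## 7. The Two-Point Function

In the vacuum, representation theory removes the restriction to bounded values of $s$.

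The operator $-\frac1{4\pi}\partial_y^2+P'\partial_y$ on $L^2(\rho\,dy)$ is unitarily equivalent to a Schrödinger operator with confining potential. Let $0=E_0<E_1<\dots$ be its eigenvalues and $\psi_n$ its normalised eigenfunctions. Fix a real bounded Lipschitz function $f$ and put $f_n=\int f\psi_n\rho\,dy$.

The vector $v_\varepsilon=f(\varepsilon c)\Omega_\varepsilon$ is rotation invariant. By the Bochner–Godement theorem [vD], there is a finite positive measure $\mu_\varepsilon$ on $[0,\frac12]\cup(\frac12+i\mathbb R_+)$ such that
$$
\langle v_\varepsilon,e^{itL}v_\varepsilon\rangle=\int\phi_\Delta(t)\,d\mu_\varepsilon(\Delta),\qquad\phi_\Delta(t)=\int_0^{2\pi}\big(e^t\cos^2\tfrac\theta2+e^{-t}\sin^2\tfrac\theta2\big)^{-\Delta}\frac{d\theta}{2\pi}.
$$
This is the Källén–Lehmann measure of $v_\varepsilon$. A value $0<\Delta<\frac12$ labels the complementary series representation of squared mass $\Delta(1-\Delta)$, and $\Delta=0$ labels the trivial representation.

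For $g\in SO_0(1,2)$, define $|g|\ge0$ by the Cartan decomposition $g=R\,\Lambda(|g|)\,R'$.

**Theorem 7.1** (The Starobinsky–Yokoyama expansion). *As $\varepsilon\to0$,*

*i.) the image of $\mu_\varepsilon$ under $\Delta\mapsto\varepsilon^{-2}\operatorname{Re}\Delta$ converges weakly to $\sum_nf_n^2\,\delta_{E_n}$;*

*ii.) uniformly in $g\in SO_0(1,2)$,*
$$
\big\langle\Omega_\varepsilon,\ f(Y(0))\,U(g)\,f(Y(0))\,\Omega_\varepsilon\big\rangle-\sum_nf_n^2\,e^{-\varepsilon^2E_n|g|}\longrightarrow0 .
$$

*Proof.* Let $t\ge0$. The base in the integral defining $\phi_\Delta$ lies between $e^t\cos^2\frac\theta2$ and $e^t$. Hence
$$
e^{-\Delta t}\le\phi_\Delta(t)\le(1+C\Delta)e^{-\Delta t}\qquad\text{for }0\le\Delta\le\tfrac14 .
$$
For real $\Delta$, the function $\phi_\Delta(t)$ is convex in $\Delta$ and symmetric about $\frac12$. So $|\phi_\Delta|\le\phi_{1/4}$ for all remaining $\Delta$. In all cases,
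$$
|\phi_\Delta(t)-e^{-t\operatorname{Re}\Delta}|\le C\min\{\operatorname{Re}\Delta,\ 1/t\}.\tag{7.1}
$$

Let $\mathcal L_\varepsilon(s)$ be the Laplace transform of the image measure. By Lemma 4.1, $\|v_\varepsilon-f(Y(0))\Omega_\varepsilon\|\le C\varepsilon$. So (7.1) and Theorem 6.1 give, for each $s\ge0$,
$$
\mathcal L_\varepsilon(s)\to\mathbb E\,f(\mathsf y(0))f(\mathsf y(s))=\sum_nf_n^2e^{-E_ns}.
$$
The continuity theorem for Laplace transforms proves *i.)*.

The functions $\mathcal L_\varepsilon$ are non-increasing and bounded from below by $\mu_\varepsilon(\{0\})\ge|\langle\Omega_\varepsilon,v_\varepsilon\rangle|^2$. The last quantity tends to $f_0^2$, which is the limit of the right-hand side as $s\to\infty$. Hence the convergence is uniform on $[0,\infty)$.

By *i.)*, $\int\operatorname{Re}\Delta\,d\mu_\varepsilon\to0$. So (7.1) shows that $\langle v_\varepsilon,e^{itL}v_\varepsilon\rangle-\mathcal L_\varepsilon(\varepsilon^2t)\to0$ uniformly in $t\ge0$. Since $v_\varepsilon$ is rotation invariant, *ii.)* follows. ∎

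Each $\psi_n$ has non-zero overlap with some $f$. Thus, for every $n\ge1$, the mass spectrum of the massless $\lambda\varphi^4$ model contains a squared mass $\sqrt\lambda\,(E_n+o(1))$.

## 8. Summary

### 8.1. The structure of the argument

The interacting field and the free massless field act on one Hilbert space and share their time-zero algebras. This turns Starobinsky's equation into an approximate identity between vectors (Proposition 5.2). Its error is $O(\varepsilon)$, which is small enough to absorb the cost $\varepsilon^{-1/2}$ of preparing a non-equilibrium state from the opposite wedge.

The noise which reaches an observer at late times originates at the edges of the wedge, and it can be read off on either side of them. By locality, the solution built from the outer copy commutes with the quantum field. The estimate (6.4) then shows that the two agree.

### 8.2. Open questions

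The results concern a scalar field on a fixed two-dimensional background, at leading order in $\varepsilon$. The following questions are not settled here.

*i.)* Does Theorem 6.1 extend to higher dimensions? Our proof uses the chiral form (2.1) of the massless flow and the fact that the vacuum lies in Fock space.

*ii.)* Can the two-dimensional analogues of the corrections in [GS, CG] be justified as an asymptotic expansion? We have not tried to optimise the exponent in (6.4).

*iii.)* What happens when the metric responds to the field?

## References

[Al] B. Allen, *Vacuum states in de Sitter space*, Phys. Rev. D 32 (1985) 3136.

[BJM] J. C. A. Barata, C. D. Jäkel and J. Mund, *The $\mathscr P(\varphi)_2$ Model on de Sitter Space*, Mem. Amer. Math. Soc. 281 (2023); arXiv:1607.02265.

[BM] M. Beneke and P. Moch, *On "dynamical mass" generation in Euclidean de Sitter space*, Phys. Rev. D 87 (2013) 064018.

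[CG] T. Cohen and D. Green, *Soft de Sitter effective theory*, JHEP 12 (2020) 041.

[Co] A. Connes, *Classification of injective factors*, Ann. of Math. 104 (1976) 73–115.

[FHN] R. Figari, R. Høegh-Krohn and C. R. Nappi, *Interacting relativistic boson fields in the de Sitter universe with two space-time dimensions*, Commun. Math. Phys. 44 (1975) 265–278.

[GS] V. Gorbenko and L. Senatore, *$\lambda\phi^4$ in dS*, arXiv:1911.00022.

[Ho] S. Hollands, *Massless interacting quantum fields in deSitter spacetime*, Ann. Henri Poincaré 13 (2012) 1039–1081.

[Mi] M. Mirbabayi, *Markovian dynamics in de Sitter*, JCAP 09 (2021) 038.

[Nu] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[Ra] A. Rajaraman, *On the proper treatment of massless fields in Euclidean de Sitter space*, Phys. Rev. D 82 (2010) 123522.

[Si] B. Simon, *The $P(\phi)_2$ Euclidean (Quantum) Field Theory*, Princeton University Press, 1974.

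[St] A. A. Starobinsky, *Stochastic de Sitter (inflationary) stage in the early universe*, Lect. Notes Phys. 246 (1986) 107–126.

[SY] A. A. Starobinsky and J. Yokoyama, *Equilibrium state of a self-interacting scalar field in the de Sitter background*, Phys. Rev. D 50 (1994) 6357.

[TW] N. C. Tsamis and R. P. Woodard, *Stochastic quantum gravitational inflation*, Nucl. Phys. B 724 (2005) 295.

[vD] G. van Dijk, *Introduction to Harmonic Analysis and Generalized Gelfand Pairs*, de Gruyter, 2009.
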